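\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{On the Komarov--Mackey formula for the number of 5-cycles in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the formula of Komarov and Mackey, which expresses the number of directed 5-cycles in a tournament through its edge scores. The proof expands two products of signs and needs no list of small tournaments, no matrices and no computer. We also recover their upper and lower bounds, which show that the maximum number of 5-cycles in an $n$-tournament is asymptotic to $\frac34\binom n5$ and that almost all tournaments attain it asymptotically.
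\end{abstract}

\section{Introduction}

Komarov and Mackey~\cite{KM} showed that the number of directed 5-cycles in a tournament is determined by its edge scores, the four numbers that record how the remaining vertices are joined to the ends of each edge. Their proof uses the classification of the twelve tournaments on five vertices. It writes fourteen quantities in terms of the numbers of copies of these tournaments, and then exhibits a dependence among the rows of the resulting $14\times12$ matrix. Twelve of the rows are verified in a computer-assisted appendix. We know of no other earlier proof of the exact formula.

Here we prove the same formula, for every tournament, by expressing each side through a single sum of signs. The main point is that the contribution of an edge to the formula is a sum of products of two $2\times2$ determinants. Multiplying these out gives the same terms as expanding the indicator function of a 5-cycle.

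\subsection{Context and motivation}

A basic extremal question asks whether a tournament can have substantially more $k$-cycles than a random one. For $k=3$ it cannot, by the work of Kendall and Babington Smith~\cite{KS}. For $k=4$, Beineke and Harary~\cite{BH} found that the maximum is asymptotically $\frac43$ times the expected number. The Komarov--Mackey formula shows that $k=5$ behaves like $k=3$. Savchenko, who had earlier treated regular tournaments~\cite{Sav16}, used the formula to prove that for odd $n\ge5$ there are at most $\frac1{160}(n+1)n(n-1)(n-2)(n-3)$ 5-cycles, with equality precisely for doubly regular tournaments~\cite{Sav24}.

For general $k$, Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} proved that random tournaments are asymptotically optimal if and only if $4\nmid k$, and Fang and Huang~\cite{FH} determined the asymptotic maximum when $4\mid k$. These arguments are spectral and discard terms of lower order. The case $k=5$ of~\cite{GKLV} reproves the asymptotic bound of~\cite{KM}, but not the formula.

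The first step of our proof uses a known device: expand a subgraph count in edge signs, and drop every term that is negated by a symmetry. See the odd automorphisms of Zhao and Zhou~\cite[Section~4]{ZZ}, and the expansions for paths and cycles of He, Mani, Nie, Tung and Wei~\cite[Sections~2 and~3]{HMNTW}. We apply it to tuples of distinct vertices, so that no error terms or diagonal corrections arise. What this note adds is the second step, which identifies the surviving terms with the edge score sum. No result from these papers is assumed.

\section{The number of 5-cycles in a tournament}

Let $T=(V,E)$ be a tournament on $n$ vertices, and let $c(T,k)$ denote its number of directed $k$-cycles. Five vertices have 24 cyclic orders, so in a uniformly random tournament $c(T,5)$ has mean $\frac{24}{32}\binom n5=\frac34\binom n5$. The formula measures the deviation from this mean.

\subsection{The number of 5-cycles in terms of edge scores}

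For distinct vertices $a,b$, put $s_{ab}=1$ if $(a,b)\in E$ and $s_{ab}=-1$ otherwise. Thus $s_{ba}=-s_{ab}$ and $s_{ab}^2=1$. Given an edge $(u,v)$, each other vertex $w$ has one of four types:
\begin{itemize}
\item type $A$ if $u\to w$ and $v\to w$, that is, $(s_{uw},s_{vw})=(1,1)$;
\item type $B$ if $w\to u$ and $w\to v$, that is, $(s_{uw},s_{vw})=(-1,-1)$;
\item type $C$ if $u\to w$ and $w\to v$, that is, $(s_{uw},s_{vw})=(1,-1)$;
\item type $D$ if $w\to u$ and $v\to w$, that is, $(s_{uw},s_{vw})=(-1,1)$.
\end{itemize}
The \textbf{edge scores} $A,B,C,D$ of $(u,v)$ are the numbers of vertices of these types. They depend on the edge, and their sum is $n-2$.

\begin{theorem}[Komarov and Mackey~\cite{KM}]\label{main}
Every $n$-tournament $T=(V,E)$ satisfies
\[
c(T,5)=\frac34\binom n5-\frac18\sum_{(u,v)\in E}\bigl[(C{+}D)(A{-}B)^2+(A{+}B)(C{-}D)^2\bigr]+\frac14\sum_{(u,v)\in E}(A{+}B)(C{+}D).
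\]
\end{theorem}

\begin{proof}
Let $\sum^*$ denote summation over the $120\binom n5$ ordered tuples $(y,u,x,v,z)$ of distinct vertices. Permuting the five letters in the summand does not change such a sum. Put
\[
S=\sums\bigl(s_{yu}s_{uz}+s_{yu}s_{ux}s_{xv}s_{vz}\bigr).
\]

\emph{Step 1: the cycles.} The product below is 32 if $y\to u\to x\to v\to z\to y$ and is 0 otherwise. Each 5-cycle has five starting points, so
\[
160\,c(T,5)=\sums(1+s_{yu})(1+s_{ux})(1+s_{xv})(1+s_{vz})(1+s_{zy}).
\]
Expanding gives one monomial for each set of sides of the pentagon $yuxvz$. If some connected component of the set has an odd number of sides, then reversing the order of the letters along that component negates the monomial, so its sum is zero. The other sets are the empty set, five paths with two sides, and five paths with four sides (two components with two sides each would need six vertices). After renaming letters, we get
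\begin{equation}\label{cycles}
160\,c(T,5)=120\binom n5+5S.
\end{equation}

\emph{Step 2: the edge scores.} Fix an edge $(u,v)$, and put
\[
F(u,v)=(C{+}D)\bigl[(A{-}B)^2-(A{+}B)\bigr]+(A{+}B)\bigl[(C{-}D)^2-(C{+}D)\bigr].
\]
Let $x,y,z$ range over $V\setminus\{u,v\}$, and consider the determinant
\[
\Delta(x,y)=s_{ux}s_{vy}-s_{vx}s_{uy}.
\]
If $x$ has type $C$ or $D$, then $\Delta(x,\cdot)$ is $0$ on types $C$ and $D$, is $2$ on one of the types $A$ and $B$, and is $-2$ on the other. For such $x$,
\[
\sum_{y\ne z}\Delta(x,y)\Delta(x,z)=\Bigl(\sum_y\Delta(x,y)\Bigr)^2-\sum_y\Delta(x,y)^2=4\bigl[(A{-}B)^2-(A{+}B)\bigr].
\]
The same holds with the roles of $A,B$ and $C,D$ exchanged. Summing over $x$, and using $\Delta(x,x)=0$, gives
\[
4F(u,v)=\sum_{x,y,z\text{ distinct}}\Delta(x,y)\Delta(x,z).
\]
The right side is symmetric in $u$ and $v$, so its sum over all ordered pairs is twice its sum over edges. Hence
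\begin{align}
8\sum_{(u,v)\in E}F(u,v)
&=\sums(s_{ux}s_{vy}-s_{vx}s_{uy})(s_{ux}s_{vz}-s_{vx}s_{uz})\notag\\
&=2\sums\bigl(s_{uy}s_{uz}-s_{uy}s_{ux}s_{vx}s_{vz}\bigr)=-2S,\label{scores}
\end{align}
where the four terms of the product were paired by exchanging $u$ and $v$.

Together, \eqref{cycles} and \eqref{scores} give $c(T,5)=\frac34\binom n5-\frac18\sum_{(u,v)\in E}F(u,v)$, which is the stated formula.
\end{proof}

For completeness we deduce the bounds of~\cite{KM}, for $n\ge2$. The first is obtained as in that paper.

\begin{corollary}\label{upper}
Every $n$-tournament $T$ satisfies
\[
c(T,5)\le\frac34\binom n5+\frac14\binom n2\Bigl(\frac{n-2}2\Bigr)^2.
\]
\end{corollary}

\begin{proof}
The first sum in Theorem~\ref{main} is nonnegative. Each term of the second is at most $\bigl(\frac{n-2}2\bigr)^2$, since its two factors add up to $n-2$.
\end{proof}

Comparison with the mean shows that the maximum of $c(T,5)$ is $\frac34\binom n5+O(n^4)$. By Theorem~\ref{main}, a sequence of tournaments has $c(T,5)=\frac34\binom n5+O(n^4)$ exactly when the first sum is $O(n^4)$. In a random tournament, the gap in Corollary~\ref{upper} is nonnegative and has mean $O(n^4)$. By Markov's inequality it exceeds $n^{9/2}$ with probability $O(n^{-1/2})$, so almost all tournaments have $(1+o(1))\frac34\binom n5$ 5-cycles.

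\begin{corollary}\label{lower}
Every $n$-tournament $T$, with out-degrees $od(w)$, satisfies
\[
c(T,5)\ge\frac34\binom n5-\frac12\binom{n-2}2\sum_{w\in V}\Bigl(od(w)-\frac{n-1}2\Bigr)^2-\frac38\binom n3.
\]
\end{corollary}

\begin{proof}
Let $\delta(u)=\sum_{w\ne u}s_{uw}=2\,od(u)-(n-1)$. For an edge $(u,v)$,
\[
(A{-}B)+(C{-}D)=\delta(u)-s_{uv}\qquad\text{and}\qquad(A{-}B)-(C{-}D)=\delta(v)-s_{vu}.
\]
Squaring, adding, and summing over the edges gives
\[
2\sum_{(u,v)\in E}\bigl[(A{-}B)^2+(C{-}D)^2\bigr]=\sum_u\sum_{v\ne u}\bigl(\delta(u)-s_{uv}\bigr)^2=(n-3)\sum_u\delta(u)^2+n(n-1).
\]
In Theorem~\ref{main}, drop the second sum and bound the factors $A+B$ and $C+D$ in the first by $n-2$. This yields
\[
c(T,5)\ge\frac34\binom n5-\frac{n-2}{16}\Bigl((n-3)\sum_u\delta(u)^2+n(n-1)\Bigr),
\]
which is the claimed inequality.
\end{proof}

\section{Generalizations and future directions}

Step 1 applies to cycles of any length $k\ge3$. When $k$ is odd, only disjoint unions of paths of even length survive. When $k$ is even, the whole $k$-gon survives as well. Step 2 is possible for $k=5$ because a path on five vertices becomes a set of isolated vertices once its second and fourth vertices are removed.

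Komarov and Mackey asked for a combinatorial interpretation of their formula. The next observation, which is not needed above, gives a partial answer. The device of closing an oriented path into a cycle is also used by El Sahili and Ghazo Hanna~\cite{EG}.

\begin{prop}
Let $p(T)$ be the number of subdigraphs of $T$, not necessarily induced, that are paths with four edges oriented as $\to\to\to\to$ or as $\leftarrow\to\to\leftarrow$. Then
\[
p(T)=12\binom n5+4\,c(T,5).
\]
\end{prop}

\begin{proof}
The complete graph on $V$ has $12\binom n5$ pentagons, and each path with four edges lies in exactly one. Travel around a pentagon and mark each side as forward or backward. Deleting a side leaves a path counted by $p(T)$ exactly when the other four marks form a palindrome, that is, when the reflection fixing that side preserves the marks. If the pentagon is a directed cycle, all five reflections do so. Otherwise the rarer mark occupies one or two sides, and exactly one reflection does so: the one fixing that side, or exchanging those two. Hence $p(T)=5\,c(T,5)+\bigl(12\binom n5-c(T,5)\bigr)$.
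\end{proof}

Once the second and fourth vertices of a path are fixed, its orientation is determined by the types of the other three. So $p(T)$ is a function of the edge scores, which explains by counting alone why $c(T,5)$ is one too. It would be interesting to have a bijective account of the individual terms in Theorem~\ref{main}.

\begin{thebibliography}{10}

\bibitem{BH}
L.~W. Beineke and F.~Harary.
\newblock The maximum number of strongly connected subtournaments.
\newblock {\em Canad.\ Math.\ Bull.}, 8(4), 1965.

\bibitem{EG}
A.~El~Sahili and Z.~Ghazo~Hanna.
\newblock About the number of oriented Hamiltonian paths and cycles in tournaments.
\newblock arXiv:2101.00713, 2021.

\bibitem{FH}
Y.~Fang and H.~Huang.
\newblock Maximizing directed cycles in tournaments.
\newblock arXiv:2608.06238, 2026.

\bibitem{GKLV}
A.~Grzesik, D.~Kr\'al', L.~M. Lov\'asz, and J.~Volec.
\newblock Cycles of a given length in tournaments.
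\newblock {\em J.\ Combin.\ Theory Ser.\ B}, 158, 2023. arXiv:2008.06577.

\bibitem{HMNTW}
X.~He, N.~Mani, J.~Nie, N.~Tung, and F.~Wei.
\newblock New Sidorenko-type inequalities in tournaments.
\newblock arXiv:2512.11222, 2025.

\bibitem{KS}
M.~G. Kendall and B.~Babington Smith.
\newblock On the method of paired comparisons.
\newblock {\em Biometrika}, 31:324--345, 1940.

\bibitem{KM}
N.~Komarov and J.~Mackey.
\newblock On the number of 5-cycles in a tournament.
\newblock {\em J.\ Graph Theory}, 86, 2017. arXiv:1410.6828.

\bibitem{Sav16}
S.~V. Savchenko.
\newblock On 5-cycles and 6-cycles in regular $n$-tournaments.
\newblock {\em J.\ Graph Theory}, 83(1):44--77, 2016.

\bibitem{Sav24}
S.~V. Savchenko.
\newblock On 5-cycles and strong 5-subtournaments in a tournament of odd order $n$.
\newblock arXiv:2403.19555, 2024.

\bibitem{ZZ}
Y.~Zhao and Y.~Zhou.
\newblock Impartial digraphs.
\newblock {\em Combinatorica}, 40, 2020. arXiv:1906.10482.

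\end{thebibliography}

\end{document}
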